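\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,natbib}
\usepackage[noend]{algorithmic}
\usepackage[table]{xcolor}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{The Optimal Rate of Decentralized Learning in Congestion Games}
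\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Nash regret of decentralized learning in congestion games with $m$ players, $F$ facilities and $T$ rounds. We first give an algorithm with Nash regret $\tO(m^{4/3}FT^{2/3})$ under semi-bandit feedback and $\tO(m^{4/3}F^{5/3}T^{2/3})$ under bandit feedback. The best previous rate for general congestion games was $T^{4/5}$. The algorithm needs no player identities or shared randomness, and a variant also has regret of order $T^{2/3}$ against arbitrary opponents. We then prove that every decentralized algorithm suffers Nash regret $\widetilde\Omega(FT^{2/3})$, already with six players and polylogarithmically many facilities. Hence $2/3$ is the optimal exponent among bounds polynomial in $m$ and $F$, and the $\sqrt T$ rate of centralized algorithms cannot be matched.
\end{abstract}

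\section{Introduction}

In a congestion game, each of $m$ players selects a set of facilities from a pool of $F$, and the payoff of a facility depends on how many players selected it \citep{rosenthal}. When payoffs must be learned from noisy feedback, a standard measure of performance is the Nash regret. It adds up, over $T$ rounds, the largest gain that a player could obtain by deviating. A player can have $2^F$ actions, so one looks for bounds that are polynomial in $m$ and $F$.

\citet{cui} obtained the first such bounds. Their centralized algorithm has Nash regret of order $\sqrt T$. Their decentralized algorithm, in which a player knows only her own action set and sees only her own rewards, has Nash regret of order $T^{5/6}$. Later work lowered the second rate to $T^{4/5}$ \citep{panageas,dadi,dong}. We know of no lower bound beyond the $\sqrt T$ that holds for a single player. This leaves the following question:
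\begin{center}
\emph{Can decentralized players reach the $\sqrt T$ rate, and if not, what is the best rate they can reach?}
\end{center}
We show that they cannot, and that the best rate is $T^{2/3}$ up to logarithmic factors. Table~\ref{tab} compares our bounds with earlier ones. Sample complexity is the number of rounds until an $\epsilon$-approximate Nash equilibrium has been played.

\subsection{Main Novelties and Contributions}

\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c|c}
\hline
Result & Feedback & Sample complexity & Nash regret & Decentralized\\
\hline
\citet{cui} & semi-bandit & $mF^2/\epsilon^2$ & $F\sqrt{mT}$ & No\\
\citet{cui} & bandit & $m^2F^3/\epsilon^2$ & $mF^{3/2}\sqrt T$ & No\\
\citet{cui} & semi-bandit & $m^{12}F^9/\epsilon^6$ & $m^2F^{3/2}T^{5/6}$ & Yes\\
\citet{cui} & bandit & $m^{12}F^{12}/\epsilon^6$ & $m^2F^2T^{5/6}$ & Yes\\
\citet{panageas} & semi-bandit & $\mathrm{poly}(m,F)/\epsilon^5$ & $\mathrm{poly}(m,F)T^{4/5}$ & Yes\\
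\citet{dadi} & bandit & $\mathrm{poly}(m,F)/\epsilon^5$ & $\mathrm{poly}(m,F)T^{4/5}$ & Yes\\
\rowcolor{gray!25} Theorem~\ref{thm:upper} & semi-bandit & $m^4F^3/\epsilon^3$ & $m^{4/3}FT^{2/3}$ & Yes\\
\rowcolor{gray!25} Theorem~\ref{thm:upper} & bandit & $m^4F^5/\epsilon^3$ & $m^{4/3}F^{5/3}T^{2/3}$ & Yes\\
\rowcolor{gray!25} Theorem~\ref{thm:lower} (lower bound) & both & $F^3/\epsilon^3$ & $FT^{2/3}$ & Yes\\
\hline
\end{tabular}
\caption{Leading terms, with logarithmic factors omitted. The results of this paper are shaded.}
\label{tab}
\end{table}

\textbf{1. Decentralized algorithm with $T^{2/3}$ Nash regret.} Players update at rare random times and take large steps. An action is explored only as far as a safe step allows. All players run the same rule, and the bound holds with high probability for every congestion game.

\noindent\textbf{2. Matching lower bound.} We construct games whose approximate equilibria, including the mixed ones, all reveal the end of a hidden path of length $T^{1/3}$. Each step of the path has to be communicated through rewards, which takes $T^{2/3}$ rounds. Under semi-bandit feedback and for fixed $m\ge6$, the two bounds agree in both $F$ and $T$ up to logarithmic factors.

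\noindent\textbf{3. Protection against arbitrary opponents.} With a switching rule, each player also has external regret of order $T^{2/3}$ whatever the others do. The algorithms above that offer both guarantees achieve $T^{4/5}$.

\subsection{A Motivating Example}

\begin{example}[\textbf{Exploration in routing}]
A driver who tests a road almost as good as her usual one loses almost nothing. She may still make that road much slower for a second driver, whose incentive to deviate then counts in the Nash regret. So it is not enough for each player to explore in a way that is cheap for herself. Our analysis charges the second driver's incentive to the increase in potential that she could achieve next.
\end{example}

\section{Related Work}

\textbf{Congestion Games.} We use the model of \citet{cui}, and our update builds on their combination of Frank--Wolfe steps with optimal design. \citet{panageas} and \citet{dadi} obtain the $T^{4/5}$ rate with projected gradient methods, and \citet{dong} obtain it with a recursive gradient estimator. \citet{michou} prove a last-iterate gap of order $t^{-1/3}$, and so Nash regret of order $T^{2/3}$, for a subclass. They require a symmetric game, strictly increasing costs and observed loads, and their constants depend on the smallest cost increment.

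\noindent\textbf{Potential Games.} \citet{song} find an $\epsilon$-equilibrium with order $\epsilon^{-3}$ samples. Their players take turns, and their bound grows with the number of actions. It does not control the gap during sampling, so exploring and then committing gives Nash regret of order $T^{3/4}$. For Markov $\alpha$-potential games, \citet{etesami} obtains average gaps of order $T^{-1/4}$ (episodic) and $T^{-2/15}$ (fully online), plus approximation terms.

\noindent\textbf{Communication Complexity.} Bounding uncoupled dynamics through communication is a classical idea \citep{hart}. Hidden paths underlie the hardness of continuous local search \citep{hubacek} and of mixed equilibria in potential and congestion games \citep{babichenko}. The latter work counts bits exchanged between players with private costs. We need the exact exponent of the accuracy, with a channel made of noisy rewards. Our information argument adapts ideas from pointer chasing \citep{nisan} and set disjointness \citep{baryossef}.

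\section{Preliminaries}

\textbf{Congestion Games.} Player $i\in[m]$ has an action set $\A_i$ of subsets of $[F]$. Under a joint action $\mathbf a$, facility $f$ has load $n^f(\mathbf a)=\sum_i\one\{f\in a_i\}$. It yields a random reward in $[0,1]$ whose law depends only on $f$ and the load, with mean $r^f(n^f(\mathbf a))$. Given the loads, rewards are independent across facilities and rounds. A player receives the sum of the rewards of her facilities, with mean $r_i(\mathbf a)$.

Let $\phi(a)\in\{0,1\}^F$ be the indicator vector of $a$, and let $\phi(\pi_i)=\E_{a\sim\pi_i}\phi(a)$. Under a product policy $\pi$, player $i$ has value $\ip{\phi(\pi_i),\theta_i(\pi)}$, where
\[
[\theta_i(\pi)]_f=\E_{a_{-i}\sim\pi_{-i}}\,r^f(n^f(a_{-i})+1)\in[0,1].
\]
When one player changes her policy, the potential $\Phi(\pi)=\E_\pi\sum_f\sum_{n\le n^f(\mathbf a)}r^f(n)\in[0,mF]$ changes by the same amount as her value.

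\noindent\textbf{Types of Feedback.} Under semi-bandit feedback a player observes the reward of each facility she used. Under bandit feedback she observes only their sum.

\begin{definition}
In a \emph{decentralized algorithm}, player $i$ knows $m$, $F$, $T$ and $\A_i$. In round $t$ she chooses $\pi_i^t\in\Delta(\A_i)$ from her own past actions, her own feedback and internal randomness. The players then draw $a_i^t\sim\pi_i^t$ independently.
\end{definition}

\noindent\textbf{Nash Equilibrium and Nash Regret.} Let $\gap_i(\pi)=\max_{a\in\A_i}\ip{\phi(a)-\phi(\pi_i),\theta_i(\pi)}$ and $G(\pi)=\sum_i\gap_i(\pi)$.

\begin{definition}
A product policy $\pi$ is an \emph{$\epsilon$-approximate Nash equilibrium} if $\max_i\gap_i(\pi)\le\epsilon$. The \emph{Nash regret} is $\text{Nash-Regret}(T)=\sum_{t=1}^T\max_i\gap_i(\pi^t)$.
\end{definition}

\section{Decentralized Algorithm for Congestion Games}

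We treat both types of feedback together. After playing $a$, a player forms a vector $y\in\mathbb R^F$ as follows.
\begin{itemize}
\item Bandit feedback: $y$ is $\phi(a)$ times her total reward. Set $M(a)=\phi(a)\phi(a)^\top$ and $B=F$.
\item Semi-bandit feedback: $y_f$ is the reward of $f$ if $f\in a$, and $0$ otherwise. Set $M(a)=\mathrm{diag}(\phi(a))$ and $B=1$.
\end{itemize}
For her current policy write $\Sigma=\E_{a\sim\pi_i}M(a)$ and $W=\Sigma+I/T$. Let $\rho_i$ be a G-optimal design, so that $\phi(a)^\top(\E_{\rho_i}\phi\phi^\top)^{+}\phi(a)\le F$ for all $a\in\A_i$ \citep[Chapter 21]{lattimore}. The parameters are
\begin{gather*}
J=\lceil\log_2(2mFT)\rceil,\quad N=16J^2,\quad \tau=\lceil(BT/m)^{2/3}\rceil,\quad p=\frac1{2mN},\quad \lambda=\frac1{4J\tau},\\
\beta=9JB\sqrt F,\qquad \varepsilon=10\beta\sqrt{F/\tau},\qquad \gamma=\min\{1/2,\varepsilon/F\}.
\end{gather*}
Algorithm~\ref{alg} has three components.

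\begin{algorithm}[t]
\caption{Asynchronous Frank--Wolfe with Adaptive Exploration (player $i$)}
\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Initialize:} $\pi_i\leftarrow\rho_i$
\FOR{phase $k=1,2,\dots$}
\STATE Let the \emph{type} $h\in[N]$ of the phase satisfy $h\equiv k\pmod N$
\STATE Discard all data, and be \emph{active} in this phase with probability $p$
\FOR{$h\tau$ rounds}
\STATE Play $a\sim\pi_i$ and store $y$
\IF{active and a private coin of bias $\lambda$ lands heads (a \emph{tick})}
\STATE Compute $\widehat\theta$ from \eqref{eq:balls}, replace $\pi_i$ by $\pi_i'$ in \eqref{eq:update}, and discard all data
\ENDIF
\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\paragraph{Gradient Estimator.} A player does not know when the others last moved. For each $n$ up to the number of stored samples, she uses her $n$ most recent samples $y_1,\dots,y_n$ to form
\begin{equation}\label{eq:balls}
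\widehat\theta_n=(n\Sigma+I)^{-1}\sum_{s=1}^ny_s,\qquad \mathcal C_n=\{\vartheta:\|\vartheta-\widehat\theta_n\|_W\le\beta/\sqrt n\}.
\end{equation}
She takes the largest $n$ for which $\mathcal C_1\cap\dots\cap\mathcal C_n$ is nonempty, and lets $\widehat\theta$ be any point of this intersection. This is the adaptive window rule of \citet{lepski} and \citet{goldenshluger}.

\paragraph{Frank--Wolfe Update with Safe Exploration.} Each action has its own step size, chosen so that the gain of the step can be estimated accurately. Define
\[
\ell(a)=\|\phi(a)\|_{W^{-1}},\qquad \alpha(a)=\min\{1,4\sqrt F/\ell(a)\},\qquad \pi_i^a=(1-\alpha(a))\pi_i+\alpha(a)\delta_a .
\]
The estimated gain is $\widehat g(a)=\alpha(a)\ip{\phi(a)-\phi(\pi_i),\widehat\theta}$. Let $\widehat a$ maximize $\widehat g$. Let $\mathcal S=\{a:\widehat g(a)\ge-\varepsilon\}$, which contains $\widehat a$ because $\widehat g(\widehat a)\ge0$. Let $q\in\Delta(\mathcal S)$ maximize $\log\det(I/T+\sum_aq(a)\alpha(a)M(a))$. The new policy is
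\begin{equation}\label{eq:update}
\pi_i'=(1-\gamma)\Big(\frac12\pi_i^{\widehat a}+\frac12\sum_{a\in\mathcal S}q(a)\pi_i^a\Big)+\gamma\rho_i .
\end{equation}
Log-determinant exploration among nearly optimal actions is familiar from linear bandits \citep{foster}.

\paragraph{Phases of Varying Length.} A player may need $J$ consecutive updates to realize her gain, and the profiles visited on the way also count in the Nash regret. Cycling through phase lengths ensures that such a profile is comparably likely to be the final profile of a later phase. There its gap can be charged to the potential.

\medskip
The guarantees are as follows. Their proofs are in Appendix~\ref{app:upper}.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, if all players run Algorithm~\ref{alg}, then for every $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\text{Nash-Regret}(T)\le\sum_{t=1}^TG(\pi^t)\le CJ^7m^{4/3}B^{2/3}FT^{2/3}\lceil\log_2(1/\delta)\rceil .
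\]
This is $\tO(m^{4/3}FT^{2/3})$ under semi-bandit feedback and $\tO(m^{4/3}F^{5/3}T^{2/3})$ under bandit feedback.
\end{theorem}

\begin{corollary}\label{cor}
Under bandit feedback, Algorithm~\ref{alg} can be given a switching rule with two properties, each holding with probability at least $1-2\delta$. If all players use it, the bound of Theorem~\ref{thm:upper} holds. If player $i$ uses it, then against arbitrary adaptive opponents
\[
\max_{a\in\A_i}\sum_{t=1}^T\big(r_i(a,a_{-i}^t)-r_i(\mathbf a^t)\big)=\tO(m^{4/3}F^{5/3}T^{2/3}).
\]
\end{corollary}

\section{Lower Bound for Decentralized Algorithms}\label{sec:lower}

The notation introduced in this section is separate from that of the previous one.

\subsection{Problem Construction}

Let $R$ be a large absolute constant, $c_1$ a small one, and $c_0=1/200$. Put
\begin{gather*}
L=\lceil T^{1/3}\rceil,\quad \Lambda=\lceil\log_2T\rceil,\quad d=\lfloor c_1F/\Lambda^2\rfloor,\quad n=\lfloor e^{d/50}\rfloor,\quad q=n^3,\\
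w_1=\frac1{RL},\quad w_2=\frac{w_1}R,\quad w_3=\frac{w_2}R,\quad w_4=\frac{w_3}{R\Lambda},\quad w_5=\frac{w_4}R,\quad \eta=\frac{w_5}R .
\end{gather*}
We assume $T\ge C$ and $F\ge C\log^3T$, with $C$ large in terms of $R$ and $c_1$. Then $2^{-\Lambda}\le\eta$ and $FT\le n^{1/1000}$.

\paragraph{Records and Tables.} A \emph{record} is a triple $x=(j,v,u)\in\{0,\dots,L\}\times[n]\times[q]$. It has \emph{level} $\lev(x)=j$ and \emph{address} $\bar x=(j,v)$. An instance consists of tables $X,Y:[L]\times[n]\to[q]$ and a table $h=(h^-,h^+)$ from records to $[n]^2$. With $z_0=(0,1,1)$, let
\[
\X=\{z_0\}\cup\{(j,v,X(j,v))\},\qquad \Y=\{z_0\}\cup\{(j,v,Y(j,v))\}.
\]
The instance is \emph{valid} if $\X\cap\Y=\{z_0,\dots,z_L\}$ with $z_j=(j,v_j,u_j)$, and
\begin{equation}\label{eq:links}
h^+(z_{j-1})=v_j,\qquad h^-(z_j)=v_{j-1}\qquad\text{for all }j\in[L].
\end{equation}
Let $\mathcal B$ be the set of pairs $b\subset\Y$ of records with consecutive levels. Write $\bar b$ for the pair of their addresses.

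A greedy construction gives at least $e^{d/8}$ words in $\{0,1\}^d$ with pairwise Hamming distance at least $d/4$. Use them to encode the records, the addresses and the pairs of addresses, independently of the instance. Let $D$ be $4/d$ times the Hamming distance between codewords. It is a metric whose nonzero values lie in $[1,4]$. Define $\pen(x,b)=D(x,y)$, where $y$ is the member of $b$ whose level has the parity of $\lev(x)$. Thus $\pen(x,b)=0$ if $x\in b$, and $\pen(x,b)\in[1,4]$ otherwise.

\paragraph{Players.} There are six.
\begin{itemize}
\item The \emph{walker} picks $(x,\omega)\in\X\times\{0,1\}$, and her \emph{scout} picks $(x',k)\in\X\times\{0,\dots,\Lambda\}$.
\item The \emph{bridge} picks $b\in\mathcal B$, and her \emph{scout} picks $(b',k')\in\mathcal B\times\{0,\dots,\Lambda\}$.
\item The \emph{switch} picks $\sigma\in\{0,1\}$.
\item The \emph{guide} picks any record $o$ and a bit $\varsigma$. With $j=\lev(o)$, she recommends the address $A=(j+1,h^+(o))$ if $j=0$, or if $\varsigma=1$ and $j<L$. Otherwise she recommends $A=(j-1,h^-(o))$. Put $A_2=\{\bar o,A\}$.
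\end{itemize}
Their common payoff is
\begin{align*}
\Psi={}&\sigma\Big[c_0-\frac\omega8-(1-\omega)\big(\pen(x,b)+2^{-k'}\pen(x,b')\big)-2^{-k}\big(\pen(x',b)+2^{-k'}\pen(x',b')\big)\Big]\\
&+w_1(2\sigma-1)\lev(x)-w_2\big[D(x,o)+\one\{\sigma\ne\varsigma\}\big]\\
&-w_3\big[D(\bar x',A)+D(\bar b,A_2)+D(\bar b',A_2)\big]-w_4(k+k')-w_5\omega .
\end{align*}
Lemma~\ref{lem:realize} turns this into a congestion game.

When $\sigma=1$, the walker earns $w_1$ per level. She is penalized unless the bridge holds her record, so she can profit only from the common records $z_j$. The next common record is hard to find without the guide, who influences each facility by only $O(1/L)$. A recommendation therefore takes about $L^2$ rounds to convey.

The remaining parts exclude mixed equilibria. The scouts stop small probability masses from holding the walker or the bridge in place. The switch reverses the direction of travel when penalties are high. The option $\omega=1$ replaces the walker's penalty by a flat fee.

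\subsection{Theoretical Guarantee}

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ with the following property. Let $T\ge C$, $m\ge6$ and $F\ge C\log^3T$. For every decentralized algorithm with semi-bandit feedback, there is a congestion game with $m$ players, $F$ facilities and Bernoulli rewards in which, with probability at least $1-1/T$,
\[
\max_i\gap_i(\pi^t)\ge\frac{cF}{T^{1/3}\log^3T}\qquad\text{for every }t\le T.
\]
In particular, $\text{Nash-Regret}(T)\ge cFT^{2/3}/\log^3T$. This holds even if the players use different rules, share randomness and know all reward distributions.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Taking $F=\lceil C\log^3T\rceil$ rules out any bound $\mathrm{poly}(m,F)\,T^{a}$ with $a<2/3$.

\begin{remark}
The proof uses that a player sees neither the loads nor the other players' action sets, as in the decentralized algorithm of \citet{cui}. It does not cover subclasses such as routing on a publicly known network, and it does not exclude a $\sqrt T$ bound with a factor exponential in $F$.
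\end{remark}

\section{Conclusion}

The optimal exponent of $T$ for decentralized Nash regret in congestion games is $2/3$, against $1/2$ for centralized algorithms. Under semi-bandit feedback with a fixed number $m\ge6$ of players, the minimax Nash regret is $\widetilde\Theta(FT^{2/3})$ for $F\ge C\log^3T$.

We have not determined the optimal dependence on $m$, and under bandit feedback our bounds differ by a factor $F^{2/3}$. We do not claim that the external regret in Corollary~\ref{cor} is optimal. Algorithm~\ref{alg} enumerates a player's own actions, so an efficient version for implicitly given action sets also remains to be found.

\appendix

\section{Analysis for Algorithm \ref{alg}}\label{app:upper}

If $T<m$, the trivial bound $mFT$ proves Theorem~\ref{thm:upper}. So assume $T\ge m$, which gives $\tau\le2(BT/m)^{2/3}$. If $N^2\tau>T$, the trivial bound again suffices, so assume $N^2\tau\le T$.

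We let the algorithm continue past round $T$. We also allow an arbitrary initial profile and an arbitrary type for the first phase. Let $K$ be the number of phases that begin by round $T$. Then $K+N\le3T/\tau$, and the first $K+2N$ phases end by round $4T$.

The \emph{schedule} is the pattern of activations and ticks. It is independent of the game and of the sampling noise. The \emph{age} of a tick is the number of rounds played since the last earlier round in which anybody ticked, or since the start of the phase if that is more recent. The profile is constant during these rounds.

\subsection{Lemmas for a Single Update}

For both types of feedback, and any $V=c\Sigma+c'I$ with $c\ge0$ and $c'>0$, the definitions give
\begin{equation}\label{eq:facts}
\E y=\Sigma\theta_i(\pi),\qquad \|\phi(a)\|_{V^{-1}}^2=\tr(V^{-1}M(a)),\qquad \|y\|_{V^{-1}}\le B\|\phi(a)\|_{V^{-1}} .
\end{equation}

\begin{lemma}\label{lem:est}
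There is an event $\mathcal E$ of probability at least $1-(mFT)^{-3}$ on which every tick in the first $4T$ rounds satisfies $\|\widehat\theta-\theta\|_W\le2\beta/\sqrt n$. Here $n$ is the age of the tick and $\theta=\theta_i(\pi^t)$ is the current vector of the ticking player.
\end{lemma}
\begin{proof}
Condition on the schedule, and fix a tick of age $n$ and a length $n'\le n$. Given the play before the last $n'$ rounds, the samples of these rounds are i.i.d. With $V=n'\Sigma+I$,
\[
V^{1/2}(\widehat\theta_{n'}-\theta)=\sum_s\xi_s-V^{-1/2}\theta,\qquad \xi_s=V^{-1/2}(y_s-\E y_s).
\]
We have $\|V^{-1/2}\theta\|\le\sqrt F$. By \eqref{eq:facts}, $\|\xi_s\|\le2B\sqrt F$ and $\sum_s\E\|\xi_s\|^2\le B^2\tr(V^{-1}n'\Sigma)\le B^2F$.

The vector Bernstein inequality \citep[Theorem 3.4]{pinelis} says that independent centered vectors with $\|\xi_s\|\le b$ and $\sum_s\E\|\xi_s\|^2\le v$ satisfy $\P(\|\sum_s\xi_s\|\ge u)\le2\exp(-u^2/(2v+2bu/3))$. Taking $u=8JB\sqrt F$ gives $\|\widehat\theta_{n'}-\theta\|_V\le\beta$, except with probability $2e^{-4J}\le2(2mFT)^{-4}$. Since $n'\le T$, we have $V\succeq n'W$, and so $\theta\in\mathcal C_{n'}$.

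The ages of one player's ticks sum to at most $4T$, so we take a union bound over at most $4mT$ windows. On the resulting event $\theta\in\mathcal C_1\cap\dots\cap\mathcal C_n$. Hence both $\theta$ and $\widehat\theta$ lie in $\mathcal C_n$.
\end{proof}

\begin{lemma}\label{lem:step}
On $\mathcal E$, consider a tick of age $n$ by player $i$ in the first $4T$ rounds. Let $\Delta=\ip{\phi(\pi_i')-\phi(\pi_i),\theta}$, let $a^*$ be a best response, and let $\ell'$ denote $\ell$ after the update.
\begin{enumerate}
\item[(i)] $\Delta\ge-2\varepsilon-\varepsilon\sqrt{\tau/n}$.
\item[(ii)] If $n\ge\tau$, then $\ell'(a^*)\le\frac12\max\{4\sqrt F,\ell(a^*)\}$.
\item[(iii)] If $n\ge\tau$ and $\ell(a^*)\le4\sqrt F$, then $\Delta\ge\gap_i(\pi)/4-3\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g(a)=\alpha(a)\ip{\phi(a)-\phi(\pi_i),\theta}$. Jensen's inequality and \eqref{eq:facts} give $\|\phi(\pi_i)\|_{W^{-1}}\le\sqrt F$. Also $\alpha(a)\ell(a)\le4\sqrt F$. By Lemma~\ref{lem:est},
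\[
|\widehat g(a)-g(a)|\le5\sqrt F\cdot2\beta/\sqrt n=\varepsilon\sqrt{\tau/n}.
\]
Since $\gamma F\le\varepsilon$, we have $\Delta\ge\frac{1-\gamma}2\big(g(\widehat a)+\sum_aq(a)g(a)\big)-\varepsilon$. Every $a\in\mathcal S$ has $g(a)\ge-\varepsilon-\varepsilon\sqrt{\tau/n}$, which proves (i).

In (iii) we have $\alpha(a^*)=1$. So $g(\widehat a)\ge\gap_i(\pi)-2\varepsilon$, while $g\ge-2\varepsilon$ on $\mathcal S$. The claim follows from $\gamma\le1/2$.

For (ii), $g(a^*)\ge0$ implies $a^*\in\mathcal S$. Let $W_q=I/T+\sum_aq(a)\alpha(a)M(a)$. First-order optimality of $q$ gives
\[
\alpha(a^*)\tr(W_q^{-1}M(a^*))\le\sum_aq(a)\alpha(a)\tr(W_q^{-1}M(a))\le F.
\]
The new matrix $W'$ satisfies $W'\succeq W_q/4$. Hence $\ell'(a^*)^2\le4F/\alpha(a^*)\le\frac14\max\{4\sqrt F,\ell(a^*)\}^2$.
\end{proof}

\subsection{Lemmas for the Schedule}

Let $\pi^{[k]}$ be the profile at the start of phase $k$. Let $U_k$ be the sum of the positive one-round increments of $\Phi$ during that phase.

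\begin{lemma}\label{lem:up}
$\sum_{k\le K+2N}\E U_k\le mF+32\varepsilon T/\tau+4$.
\end{lemma}
\begin{proof}
Since $\Phi\in[0,mF]$, the total increase exceeds the total decrease by at most $mF$. The complement of $\mathcal E$ contributes at most $4$ to the expected decrease.

On $\mathcal E$, a round with one tick, of age $n$, decreases $\Phi$ by at most $3\varepsilon+\varepsilon\sqrt{\tau/n}\,\one\{n<\tau\}$, by Lemma~\ref{lem:step}(i). A round with $j\ge2$ ticks decreases it by at most $jF\le j(j-1)F$.

Consider a phase of length $H\ge\tau$ with $A$ active players. Given $A$, each round contains a tick with probability at most $A\lambda$, independently of other rounds. A tick in the $t$-th round of the phase has age $t$, or it has age $n<t$ and there was a tick in round $t-n$. Since $\sum_{n\le\tau}\sqrt{\tau/n}\le2\tau$, the expected decrease on $\mathcal E$ during the phase is at most
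\[
\E\big[3\varepsilon HA\lambda+2\varepsilon\tau A\lambda+2\varepsilon\tau HA^2\lambda^2+FHA^2\lambda^2\big]\le8\varepsilon H/\tau .
\]
Here we used $\E A\le\E A^2\le1$, $\lambda\le1/\tau$ and $F/\tau\le\varepsilon$. The phase lengths sum to at most $4T$.
\end{proof}

\begin{lemma}\label{lem:start}
$\sum_{k\le K+N}\E G(\pi^{[k]})=O\big(N^2(m^2F+m\varepsilon T/\tau)\big)$.
\end{lemma}
\begin{proof}
Let $k^*\ge k$ be the first phase of type $N$. Let $Q_i$ be the event that all of the following hold:
\begin{itemize}
\item nobody is active in phases $k,\dots,k^*-1$, and only $i$ is active in phase $k^*$;
\item her first $J$ waiting times between ticks are each at least $\tau$ and sum to at most $N\tau$.
\end{itemize}
The first condition has probability at least $p(1-p)^{mN}\ge p/2$. Some waiting time is below $\tau$ with probability at most $J\tau\lambda=1/4$, and their sum has mean $N\tau/4$. Thus $\P(Q_i)\ge p/4$. The events $Q_i$ are disjoint and independent of $\pi^{[k]}$.

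On $Q_i\cap\mathcal E$, the vector $\theta_i$ stays fixed during these $J$ updates. Let $\Delta_1,\dots,\Delta_J$ be their gains and $a^*$ a best response. Initially $\ell(a^*)\le\sqrt{FT}$. By Lemma~\ref{lem:step}(ii), $\ell(a^*)\le4\sqrt F$ after $J-1$ updates. Part (iii) then gives
\[
\Delta_J\ge\frac14\Big(\gap_i(\pi^{[k]})-\sum_{s<J}\Delta_s\Big)-3\varepsilon,
\]
so $U_{k^*}\ge\gap_i(\pi^{[k]})/4-3\varepsilon$. Taking expectations,
\[
\E U_{k^*}\ge\frac p{16}\big(\E G(\pi^{[k]})-12m\varepsilon\big)-F\,\P(\mathcal E^c).
\]
Sum over $k\le K+N$ and apply Lemma~\ref{lem:up}. Each value of $k^*$ occurs at most $N$ times, and $1/p=2mN$.
\end{proof}

\begin{lemma}\label{lem:inside}
$\E\sum_{t\le T}G(\pi^t)\le4\tau N\sum_{k\le K+N}\E G(\pi^{[k]})+4$.
\end{lemma}
\begin{proof}
Let $\Gamma_t(\pi)$ be the expected value of $G$ after $t$ rounds of a phase of type $N$ started from $\pi$. Data are discarded between phases, so a phase of type $h$ has the law of the first $h\tau$ rounds of such a phase.

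More than $2J$ players are active with probability at most $(mp)^{2J}\le1/(mFT)$. Otherwise, given any history, the next $\tau$ rounds contain no tick with probability at least $1-2J\lambda\tau=1/2$. Therefore
\[
\Gamma_t(\pi)\le2\Gamma_{h\tau}(\pi)+1/T\qquad\text{for }(h-1)\tau\le t<h\tau .
\]
Now let $k'\in[k,k+N-1]$ be the phase of type $h$. With probability at least $1/2$, independently of $\pi^{[k]}$, nobody is active in phases $k,\dots,k'-1$. Hence $\E\Gamma_{h\tau}(\pi^{[k]})\le2\E G(\pi^{[k'+1]})$.

So the expected sum of $G$ over phase $k$ is at most $4\tau\sum_{j=1}^N\E G(\pi^{[k+j]})$, plus $1/T$ per round. Sum over $k\le K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Lemmas~\ref{lem:start} and~\ref{lem:inside} bound the expected sum of $G$ by $O(N^3(m^2F\tau+m\varepsilon T))$. By the choice of $\tau$, this is at most $\mathcal R=C'J^7m^{4/3}B^{2/3}FT^{2/3}$ for an absolute constant $C'$. A single phase contributes at most $mFN\tau\le\mathcal R$.

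The bound in expectation holds from any profile and any phase type. Place a cut at the end of a phase whenever the sum of $G$ since the previous cut, over rounds up to $T$, exceeds $2\mathcal R$. By Markov's inequality, each further cut occurs with conditional probability at most $1/2$. So with probability at least $1-\delta$ there are at most $\lceil\log_2(1/\delta)\rceil$ segments. Each contributes at most $3\mathcal R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the standard device of monitoring regret and switching to an adversarial algorithm \citep{bubeck}, which \citet{michou} also suggest for congestion games. If $T<F^2$, the regret bound is trivial and no switching is needed. Otherwise $\gamma\ge\frac12F^{2/3}T^{-1/3}$. Player $i$ tracks
\[
Z_t(a)=\sum_{s\le t}\big(\phi(a)^\top\Sigma_s^+\phi(a_i^s)-1\big)r_i^s,
\]
where $r_i^s$ is her realized reward and $\Sigma_s\succeq\gamma\E_{\rho_i}\phi\phi^\top$ is her matrix $\Sigma$ in round $s$. Each summand is at most $2F^2/\gamma$ in absolute value and has conditional second moment at most $4F^3/\gamma$.

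Given the past and $a_{-i}^s$, the mean of a summand is $r_i(a,a_{-i}^s)-\E_{a'\sim\pi_i^s}r_i(a',a_{-i}^s)$. In self-play, its mean given only the past and $\pi^s$ is at most $\gap_i(\pi^s)$. Apply Freedman's inequality with a union bound over players, rounds and at most $2^F$ actions. This gives a number
\[
\zeta=\tO\big(F^2\sqrt{T/\gamma}+F^3/\gamma\big)=\tO(F^{5/3}T^{2/3})
\]
for which each of the following holds with probability at least $1-\delta$:
\begin{itemize}
\item against any opponents, her regret against $a$ up to round $t$ is at most $Z_t(a)+\zeta$, for all $a$ and $t$;
\item in self-play, $Z_t(a)\le\sum_{s\le t}\gap_i(\pi^s)+\zeta$, for all $i$, $a$ and $t$.
\end{itemize}
She switches once $\max_aZ_t(a)$ exceeds the bound of Theorem~\ref{thm:upper} plus $\zeta$. In self-play, nobody switches with probability at least $1-2\delta$. Against any opponents, her regret up to the switch is at most this threshold plus $\zeta+F$.

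Afterwards she runs the algorithm of \citet{zimmert}. For actions in $\mathbb R^F$ and linear payoffs bounded by $1$, it has regret $\tO(F\sqrt T)$ against an adaptive adversary with probability $1-\delta$. Our payoffs are bounded by $F$, so this adds $\tO(F^2\sqrt T)=\tO(F^{5/3}T^{2/3})$.
\end{proof}

\section{Analysis for the Lower Bound}\label{app:lower}

We use the notation of Section~\ref{sec:lower}. Constants in $O(\cdot)$ are absolute and do not depend on $R$.

\subsection{Realization as a Congestion Game}

\begin{lemma}\label{lem:realize}
There is a congestion game with at most $F-1$ facilities and Bernoulli rewards with the following properties.
\begin{enumerate}
\item[(i)] A unilateral deviation changes the deviator's mean reward by $d/8$ times the change in $\Psi$.
\item[(ii)] The reward distributions do not depend on the instance. The action sets of the walker and her scout depend only on $X$, those of the bridge and her scout only on $Y$, and that of the guide only on $h$.
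\item[(iii)] At most $10d$ facilities are shared between the guide and other players. Their means always lie within $w_2/2$ of $1/2$. Her other facilities have mean $1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We write $d\Psi$ as a sum of terms $\kappa_e\prod_{i\in I_e}\chi_{e,i}(a_i)$, where $|\kappa_e|\le4$ and each $\chi_{e,i}$ takes values in $\{0,1\}$.

The function $dD$ is a sum of $2d$ such terms with coefficient $4$, one for each coordinate and each way of disagreeing there. We split $\pen$ by parity, split functions of $k$ and $k'$ by their values, and write $\lev(x)$ in binary. Terms that do not involve $D$ are repeated $d$ times. This gives $O(d\Lambda^2)$ terms, with $\kappa_e$ and $I_e$ independent of the instance. The guide appears in $10d$ of them, each with $|\kappa_e|\le4w_2$.

For each term create a facility that player $i\in I_e$ uses exactly when $\chi_{e,i}=1$. Its mean is $1/2+\kappa_e/8$ at load $|I_e|$, and $1/2$ at any other load. Also give each $i\in I_e$ a private facility of mean $1/2$, which she uses exactly when $\chi_{e,i}=0$.

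Her mean reward is then a constant plus $1/8$ of the terms that involve her, which proves (i). There are at most seven facilities per term, so at most $F-1$ in total when $c_1$ is small. Distinct actions give distinct facility sets, because the indicators include all the codeword bits and the values of $\omega,k,k',\sigma,\varsigma$.
\end{proof}

We add unused facilities to reach $F$. If $m>6$, the extra players have a single action, consisting of one of these facilities.

\subsection{Approximate Equilibria}

\begin{lemma}\label{lem:eq}
For a valid instance, in every $\eta$-approximate Nash equilibrium of the game with common payoff $\Psi$, the walker picks $x=z_L$ with probability at least $3/4$.
\end{lemma}
\begin{proof}
The \emph{loss} of an action is its payoff shortfall from a best response. Each player's expected loss is at most $\eta$. Let $s=\E\sigma$ and $\bar\omega=\E\omega$, and define measures
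\begin{align*}
\mu_0(y)&=\P(x=y,\ \omega=0),&\mu_1(y)&=\E[2^{-k}\one\{x'=y\}],&\mu&=\mu_0+\mu_1,\\
\nu_0(e)&=\P(b=e),&\nu_1(e)&=\E[2^{-k'}\one\{b'=e\}],&\nu&=\nu_0+\nu_1 .
\end{align*}
Put $\Pi=\sum_{y,e}\mu(y)\nu(e)\pen(y,e)$, and define the \emph{prices}
\[
p(y)=s\sum_e\nu(e)\pen(y,e),\qquad p(e)=s\sum_y\mu(y)\pen(y,e).
\]
All prices are at most $8s$, and $\sum_y\mu(y)p(y)=\sum_e\nu(e)p(e)=s\Pi$. Up to terms a player cannot affect, the payoffs are:
\begin{align*}
\text{walker at }(y,0):&\quad -p(y)+w_1(2s-1)\lev(y)-w_2\E D(y,o),\\
\text{walker at }(y,1):&\quad -s/8-w_5+w_1(2s-1)\lev(y)-w_2\E D(y,o),\\
\text{her scout at }(y,k):&\quad -2^{-k}p(y)-w_3\E D(\bar y,A)-w_4k,\\
\text{bridge at }e:&\quad -p(e)-w_3\E D(\bar e,A_2),\\
\text{her scout at }(e,k):&\quad -2^{-k}p(e)-w_3\E D(\bar e,A_2)-w_4k .
\end{align*}
The switch's advantage for $\sigma=1$ over $\sigma=0$ is $\mathrm{Adv}=c_0-\bar\omega/8-\Pi+O(1/R)$.

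\medskip\noindent\textbf{Step 1. Little penalty is paid.}
Call $y\in\X$ \emph{covered} if $\P(y\in b)\ge3/4$. Covered records lie in $\X\cap\Y$. There are at most two of them, and some $b^\circ\in\mathcal B$ contains them all.

Let $\mathcal U$ be the set of uncovered records. Each $y\in\mathcal U$ has $p(y)\ge s/4$, so replacing $(y,0)$ by $(y,1)$ gains at least $p(y)/2-w_5$. Hence
\begin{equation}\label{eq:junk}
\sum_{y\in\mathcal U}\mu_0(y)p(y)\le2(\eta+w_5)\le4w_5 .
\end{equation}
The walker's scout can replace $k$ by $\Lambda$, so $\sum_y\mu_1(y)p(y)\le9\eta+w_4\Lambda=O(w_3)$. Consequently
\[
p(b^\circ)\le4s\mu(\mathcal U)\le16\sum_{y\in\mathcal U}\mu(y)p(y)=O(w_3).
\]
The bridge and her scout can each move to $b^\circ$. Therefore
\begin{equation}\label{eq:little}
s\Pi\le2\big(p(b^\circ)+4w_3+\eta\big)=O(w_3).
\end{equation}
In particular, $p(y)=O(w_3)$ whenever $\mu_0(y)\ge1/8$.

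\medskip\noindent\textbf{Step 2. The switch and the walker are concentrated.}
We claim that $|2s-1|\ge1/2$, and that $\mu_0(z_j)\ge3/4$ for some $j$.

\emph{Case I: $s\le\eta/c_0$.} All prices are $O(\eta)$. The action $(z_0,0)$ beats $(z_0,1)$ by at least $w_5-O(\eta)$. It beats every action of positive level by at least $w_1/2-4w_2-O(\eta)$. So $\mu_0(z_0)\ge1-2/R$.

\emph{Case II: $s>\eta/c_0$.} The switch's loss is at most $\eta$, so $\mathrm{Adv}\ge-c_0$ and $\bar\omega/8+\Pi\le3c_0$. Since $\mu_0(\mathcal U)\le4\Pi$, we get $\bar\omega+\mu_0(\mathcal U)\le24c_0<1/8$. The covered records thus have $\mu_0$-mass at least $7/8$. Let $z_j$ be the covered record of largest mass.

Suppose $s>1/4$. Then $\Pi=O(w_3)$ by \eqref{eq:little}. Every action with $\omega=1$ is worse than $(z_j,0)$ by at least $1/32-O(1/R)$, so $\bar\omega=O(\eta)$. Hence $\mathrm{Adv}\ge c_0/2$, which forces $s\ge3/4$. So $|2s-1|\ge1/2$ in either event.

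If two covered records each had $\mu_0$-mass at least $1/8$, both would have price $O(w_3)$. Their levels differ, so one would have loss at least $w_1/2-4w_2-O(w_3)>8\eta$. This is impossible, so $\mu_0(z_j)\ge3/4$.

\medskip
Assume from now on, for a contradiction, that $j<L$. Let $j'=j+1$ if $s\ge3/4$ or $j=0$, and let $j'=j-1$ otherwise. Put $z'=z_{j'}$ and $b^*=\{z_j,z'\}$.

\medskip\noindent\textbf{Step 3. The guide and the scouts point to $z'$.}
Suppose a random object $\xi$ equals $\xi_0$ with probability at least $3/4$. The triangle inequality then gives
\begin{equation}\label{eq:triangle}
\E D(\xi,\xi_1)-\E D(\xi,\xi_0)\ge\tfrac12D(\xi_0,\xi_1)\ge\tfrac12\qquad\text{for }\xi_1\ne\xi_0 .
\end{equation}
Let $\varsigma^*$ be the more likely value of $\sigma$. By \eqref{eq:triangle} and Step 2, every action of the guide other than $(z_j,\varsigma^*)$ has loss at least $w_2/2-12w_3$. So she plays $(z_j,\varsigma^*)$ with probability at least $3/4$. By \eqref{eq:links}, this action has $A=\bar z'$ and $A_2=\bar b^*$.

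Within $\X$, and within $\Y$, an address determines the record. Apply \eqref{eq:triangle} to $A$ and $A_2$, and compare with the actions $(z',\Lambda)$ and $(b^*,\Lambda)$. We obtain:
\begin{equation}\label{eq:scouts}
\text{a scout's action $(y,k)$ with $y$ different from her target has loss at least }2^{-k}p(y)+w_3/4 .
\end{equation}
Here the target is $z'$ for the walker's scout and $b^*$ for the bridge's scout.

With probability at least $1/2$, a scout's action $(y,k)$ has loss at most $2\eta$. Then $y$ is her target. Moreover, either $k=0$, or lowering $k$ by one gains $w_4-2^{-k}p(y)\le2\eta$. Therefore
\begin{equation}\label{eq:double}
\mu_1(z')p(z')\ge\tfrac12\min\{p(z'),w_4/2\},\qquad \nu_1(b^*)p(b^*)\ge\tfrac12\min\{p(b^*),w_4/2\}.
\end{equation}

\medskip\noindent\textbf{Step 4. The bridge follows, and $z'$ becomes cheap.}
We first show that
\begin{equation}\label{eq:outside}
\sum_{y\notin b^*}\mu(y)p(y)=O(w_5).
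\end{equation}
In Case I this holds because all prices are $O(\eta)$. In Case II, the part from $\mu_1$ is at most $\eta$ by \eqref{eq:scouts}, and the uncovered part from $\mu_0$ is bounded by \eqref{eq:junk}.

A covered $y\notin b^*$ shares the pair $b^\circ$ with $z_j$. So $j\ge1$ and $y=z_{2j-j'}$, which lies one level from $z_j$ in the direction that the walker dislikes. The action $(y,0)$ therefore has loss at least $p(y)+w_1/2-4w_2-O(w_3)\ge p(y)$. It contributes at most $\eta$, and \eqref{eq:outside} follows.

Since $\pen(y,b^*)=0$ for $y\in b^*$, we have $\nu(b^*)p(b^*)\le\sum_{y\notin b^*}\mu(y)p(y)=O(w_5)$. As $w_4=Rw_5$, \eqref{eq:double} forces $p(b^*)=O(w_5)$. Every action $e\ne b^*$ of the bridge now has loss at least $p(e)+w_3/4$. Together with \eqref{eq:scouts}, this gives
\begin{equation}\label{eq:bridge}
\nu(\mathcal B\setminus\{b^*\})\le8\eta/w_3,\qquad s\Pi\le2p(b^*)+2\eta=O(w_5).
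\end{equation}
Thus $\mu_1(z')p(z')=O(w_5)$, and \eqref{eq:double} forces $p(z')=O(w_5)$.

\medskip\noindent\textbf{Step 5. Contradiction.}
If $s\ge3/4$ or $j\ge1$, then $z'$ lies in the direction that the walker prefers. So $(z_j,0)$ has loss at least $w_1/2-4w_2-O(w_5)>2\eta$. This contradicts $\mu_0(z_j)\ge3/4$.

It remains to treat $j=0$ and $s\le1/4$. By \eqref{eq:bridge}, $p(z_0)=O(w_5)$, and also $p(z_0)\le32s\eta/w_3\le s/8$. Hence $(z_0,0)$ beats every other action of the walker by at least $w_5$, and she plays it with probability at least $1-1/R$. By \eqref{eq:scouts}, her scout is at $z'$ with probability $1-O(1/R)$.

With \eqref{eq:bridge}, this gives $\bar\omega+\Pi=O(1/R)$, and so $\mathrm{Adv}\ge c_0/2$. The switch then has expected loss at least $3c_0/8>\eta$, a contradiction.
\end{proof}

\subsection{Information Flow}

For $0\le j\le L$, define a distribution $\P_j$ on instances as follows. Draw $(v_i,u_i)\in[n]\times[q]$ uniformly and independently for $i\in[j]$. Set $z_i=(i,v_i,u_i)$ and $Z_j=(z_1,\dots,z_j)$. Then draw the tables uniformly, subject to
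\[
X(i,v_i)=Y(i,v_i)=u_i,\qquad h^+(z_{i-1})=v_i,\qquad h^-(z_i)=v_{i-1}\qquad(i\in[j]).
\]
Under $\P_j$, we define $v_{j+1}=h^+(z_j)$. The hard distribution is $\P_L$. It is valid except with probability at most $Ln/q$.

Fix all of the players' randomness, including the randomness used to sample actions. Extend play arbitrarily up to round $L^3$. Let $H_j$ be the transcript of the first $jL^2$ rounds. It lists the actions of all players except the guide, and a reward for every facility, with a fair coin for an unused one. Its entropy is at most $6FL^3\le n^{1/100}$.

The guide's actions are determined by the transcript and $h$. So the likelihood of a transcript is a product of a function of $X$, a function of $Y$ and a function of $h$. Consequently,
\begin{equation}\label{eq:indep}
\text{under $\P_j$, the tables $X,Y,h$ are independent given $Z_j$ and a transcript of any length.}
\end{equation}

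We also use a standard fact. Let $\xi_1,\dots,\xi_r$ be independent and uniform, and let $H$ have entropy at most $n^{1/100}$. Superadditivity of mutual information and Pinsker's inequality give
\begin{equation}\label{eq:pinsker}
\frac1r\sum_{i=1}^r\E\,\mathrm{TV}\big(\mathrm{Law}(\xi_i\mid H),\mathrm{uniform}\big)\le\sqrt{n^{1/100}/(2r)} .
\end{equation}

Let $\delta_j$ be the least total variation distance between the law of $(Z_j,H_j,v_{j+1})$ under $\P_j$ and a law whose last coordinate is uniform and independent of the others. Then $\delta_0=0$. The next lemma says that the next address is still hidden after $L^2$ more rounds.

\begin{lemma}\label{lem:window}
Let $j<L$. Let $S\subseteq[n]$ be a function of $(Z_j,H_{j+1})$ with $|S|\le n^{3/4}$. Then $\P_j(v_{j+1}\in S)\le\delta_j+n^{-1/10}$.
\end{lemma}
\begin{proof}
Consider a \emph{muted} continuation of $H_j$ for $L^2$ rounds, in which all of the guide's facilities return fair coins. Fix the tables and $H_j$. By Lemma~\ref{lem:realize}(iii), the likelihood ratio of the true continuation to the muted one has second moment at most
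\[
(1+w_2^2)^{10dL^2}\le e^{10d/R^4}\le n^{1/20}.
\]
Let $\psi(Z_j,H_j,v)$ be the muted probability that $v\in S$, given $(Z_j,H_j)$. Then $\sum_v\psi\le n^{3/4}$. The muted continuation depends on the tables only through $X$ and $Y$. By \eqref{eq:indep}, conditioning also on $v_{j+1}$ does not change its law. The Cauchy--Schwarz and Jensen inequalities now give
\[
\P_j(v_{j+1}\in S\mid Z_j,H_j,v_{j+1}=v)\le\min\big\{1,\sqrt{n^{1/20}\psi(Z_j,H_j,v)}\big\}.
\]
Define the right side to be zero when $(Z_j,H_j)$ has probability zero. It lies in $[0,1]$, and its average over a uniform $v$ is at most $(n^{1/20-1/4})^{1/2}=n^{-1/10}$. The definition of $\delta_j$ finishes the proof.
\end{proof}

The following lemma says that planting a common record at a hidden address goes unnoticed.

\begin{lemma}\label{lem:plant}
Let $j<L$. Let $Q$ be the law of $(Z_j,H_{j+1},v_{j+1},u,v')$, where the first three coordinates follow $\P_j$, and $u\in[q]$ and $v'\in[n]$ are independent and uniform. The law of $(Z_j,H_{j+1},v_{j+1},u_{j+1},v_{j+2})$ under $\P_{j+1}$ is within total variation distance $\delta_j+2n^{-1/10}$ of $Q$. In particular, $\delta_{j+1}\le\delta_j+2n^{-1/10}$.
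\end{lemma}
\begin{proof}
Write $H=H_{j+1}$ and $z=(j+1,v,u)$. Given $Z_j$ and $z_{j+1}=z$, the law $\P_{j+1}$ is $\P_j(\cdot\mid Z_j)$ conditioned on
\[
X(j+1,v)=Y(j+1,v)=u,\qquad h^+(z_j)=v,\qquad h^-(z)=v_j .
\]
This event has probability $q^{-2}n^{-2}$. By \eqref{eq:indep}, the density with respect to $Q$ at $(Z_j,H,v,u,v')$ is therefore $\kappa_X\kappa_Y\kappa_h$, where
\begin{align*}
\kappa_X&=q\,\P_j(X(j+1,v)=u\mid Z_j,H),\\
\kappa_Y&=q\,\P_j(Y(j+1,v)=u\mid Z_j,H),\\
\kappa_h&=n^2\,\P_j(h(z)=(v_j,v')\mid Z_j,H,v_{j+1}=v).
\end{align*}
The distance to be bounded is $\E_Q(1-\kappa_X\kappa_Y\kappa_h)_+$. The integrand is at most $1$, and it is also at most $(1-\kappa_X)_++(1-\kappa_Y)_++(1-\kappa_h)_+$.

Let $\Delta(v)$ be the average over $u$ of $(1-\kappa_X)_++(1-\kappa_Y)_+$. This is the sum of the distances from uniform of the laws of $X(j+1,v)$ and $Y(j+1,v)$ given $(Z_j,H)$. Given $Z_j$, these table entries are independent and uniform. So \eqref{eq:pinsker} gives $\E\sum_v\Delta(v)\le\sqrt2\,n^{1/2+1/200}$.

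Let $S$ consist of the $\lfloor n^{3/4}\rfloor$ values of $v$ with the largest $\Delta(v)$. By Lemma~\ref{lem:window}, the event $v_{j+1}\in S$ contributes at most $\delta_j+n^{-1/10}$. Outside $S$ we have $\Delta(v)\le n^{-3/4}\sum_{v''}\Delta(v'')$. So the first two terms contribute at most $\sqrt2\,n^{-1/4+1/200}$ there.

The average of $(1-\kappa_h)_+$ over $v'$ is at most $n$ times the distance from uniform of the law of $h(z)$ given $(Z_j,H,v_{j+1})$. Given $(Z_j,v_{j+1})$, the $q$ entries $h(j+1,v_{j+1},u)$ are independent and uniform. By \eqref{eq:pinsker}, this term contributes at most $n\sqrt{n^{1/100}/(2q)}\le n^{-1/2+1/200}$. The last two contributions sum to at most $n^{-1/10}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

\begin{proof}
Lemma~\ref{lem:plant} gives $\delta_{L-1}\le2(L-1)n^{-1/10}$. Let $S$ be the set of $v$ such that the walker plays a record with address $(L,v)$ in $H_L$. Then $|S|\le L^3\le n^{3/4}$. Lemmas~\ref{lem:plant} and~\ref{lem:window}, with $j=L-1$, give
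\[
\P_L(v_L\in S)\le\P_{L-1}(v_L\in S)+\delta_{L-1}+2n^{-1/10}\le4Ln^{-1/10}.
\]
This holds for every fixing of the players' randomness, and hence on average over it.

Suppose that the instance is valid and that some $\pi^t$ with $t\le T$ is a $(d\eta/8)$-approximate Nash equilibrium of the congestion game. By Lemmas~\ref{lem:realize} and~\ref{lem:eq}, in the first such round the walker plays $z_L$ with conditional probability at least $3/4$. So under $\P_L$ such a round exists with probability at most
\[
\tfrac43\cdot4Ln^{-1/10}+Ln/q\le1/T .
\]
Some fixed instance satisfies the same bound. Finally,
\[
\frac{d\eta}8=\frac{d}{8R^6\Lambda L}\ge\frac{cF}{T^{1/3}\log^3T}.\qedhere
\]
\end{proof}

\end{document}
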